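\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}

\title{A short proof of the a priori bounds for the\\ subcritical generalized parabolic Anderson model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the a priori bounds of Esquivel and Schwarzfischer for $(\partial_t-\Delta+m^2)u=\sigma(u)\diamond\xi$ on the torus. The solution is compared only with solutions of the same equation started from constants. The time step is shortened when the solution is large, at the cost of a sublinear error. One induction then covers all masses, and no estimate on the derivative of the flow is needed. A rescaling of the model lowers the power of its norm to $2/(2-\beta)$, where $-\beta$ is the regularity of the noise. We also correct the form of the bounds for small times.
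\end{abstract}

\tableofcontents

\section{Introduction}

We are concerned with the growth of solutions to the scalar equation
\begin{equation}\label{eq:gpam}
(\partial_t-\Delta+m^2)u=\sum_{i=1}^\ell\sigma_i(u)\xi_i\,,\qquad u(0,\cdot)=u_0\in L^\infty(\T^d)\,.
\end{equation}
Here $m\ge0$, the $\xi_i$ are random distributions of parabolic H\"older regularity $-\beta$ with $\beta\in(0,2)$, and the $\sigma_i$ are smooth and lie in $C^q_b(\R)$ for a sufficiently large $q$. After renormalization, \eqref{eq:gpam} can be solved for as long as $\norm{u(t)}_\infty$ stays finite. Global bounds were obtained by
\begin{enumerate}
\item Chandra, de Lima Feltes and Weber \cite{CFW}, and Shen, Zhu and Zhu \cite{SZZ1,SZZ2}, for $\beta$ slightly above $1$, on the torus and on the plane;
\item Bringmann and Cao \cite{BC} for the sine-Gordon model with $\beta<3/2$;
\item Esquivel and Schwarzfischer \cite{ES} for all $\beta<2$.
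\end{enumerate}
The method of \cite{ES} has since been carried over to the generalized KPZ equation \cite{SS} and used in the construction of random attractors \cite{BG}. Our purpose is to simplify the proof of the main theorem of \cite{ES}.

We keep the setting of that paper. Let $\mathscr T$ be the regularity structure of \cite[Section~8]{Hai} for \eqref{eq:gpam}, with noise symbols $\Xi_i$ of homogeneity $-\beta$, and fix $\gamma\in(\beta,2)$. For $\varepsilon>0$, let $Z^\varepsilon$ be an admissible model obtained from smooth noises $\xi_i^\varepsilon$ and a strong preparation map \cite{BB}. Write $G_m(t)=e^{t(\Delta-m^2)}$, and let $\CP_s=(\mathcal K_{\gamma-\beta}+R_\gamma\CR)1_{t>s}$ be the lift of space-time convolution with $G_m$ from time $s$ on \cite[Section~7]{Hai}. The equation started from $\psi$ at time $s$ is the fixed point problem
\begin{equation}\label{eq:abstract}
U=G_m(\cdot-s)\psi+\sum_{i=1}^\ell\CP_s\big(\sigma_i(U)\Xi_i\big)
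\end{equation}
in $\CD^{\gamma,0}$. The reconstruction $\CR U$ solves the renormalized equation of \cite[Theorem~1.1]{BB}, which, as in \cite{ES}, we write as
\begin{equation}\label{eq:pde}
(\partial_t-\Delta+m^2)u(z)=F^\varepsilon(z,u(z))\,.
\end{equation}
The function $F^\varepsilon$ is smooth and does not depend on $s$ or $\psi$. (Counterterms containing $\nabla u$ can be allowed too, see Remark~\ref{rem:gradient}.) Let $u^\varepsilon$ be the solution for $s=0$ and $\psi=u_0$. For an interval $I$, set
\[
M_I=1\vee\tn{Z^\varepsilon}_{\gamma;I\times\T^d}\,,\qquad\text{and let}\qquad\kappa=1-\beta/2\in(0,1)\,.
\]
Constants denoted by $C$, $C_0$, $C_1$ depend only on $d,\beta,\gamma,m$ and $\sigma=(\sigma_i)_{i\le \ell}$.

\begin{theorem}\label{thm:main}
The following bounds hold for all $u_0\in L^\infty(\T^d)$, $\varepsilon>0$ and $T>0$.
\begin{enumerate}
\item If $m=0$, then
\begin{equation}\label{eq:massless}
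\norm{u^\varepsilon(T)}_\infty\le\norm{u_0}_\infty+C\,(T\vee T^\kappa)\,M_{[-1,T+2]}^{1/\kappa}\,.
\end{equation}
\item If $m>0$, $p\ge1$ and $S_p=\sup_{n\in\N_0}\E M_{[n-1,n+3]}^{p/\kappa}$, then
\begin{align}
\big(\E\norm{u^\varepsilon(T)}_\infty^p\big)^{1/p}&\le e^{-m^2T/2}\norm{u_0}_\infty+C\,(1\wedge T)^\kappa S_p^{1/p}\,,\label{eq:Lp}\\
\E\norm{u^\varepsilon(T)}_\infty^p&\le e^{-m^2pT/4}\norm{u_0}_\infty^p+C^p(1\wedge T)^{1-p\beta/2}S_p\,.\label{eq:massive}
\end{align}
\end{enumerate}
\end{theorem}

For $T\ge1$, and likewise for $T$ bounded below by any fixed positive number, \eqref{eq:massless} and \eqref{eq:massive} give the two bounds of \cite{ES} with a smaller power of the model norm. The exponent there is $(r+\frac{\gamma}{2-\beta})/\kappa$ in place of $1/\kappa$, where $r\ge1$ is the power of the model norm in the Schauder estimate.

\begin{remark}\label{rem:small}
In \cite{ES} the bounds are stated for all $T>0$, with $T$ in place of $T\vee T^\kappa$ and without the factor $(1\wedge T)^{1-p\beta/2}$. In that form they fail as $T\to0$, and our factors cannot be improved in general.

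To see this, take $\ell=1$, $\sigma_1\equiv1$ and $\beta<\gamma<1/2$, so that $\Xi$ and $\one$ are the only symbols of homogeneity below $\gamma$. Let $\xi(t,x)=T^{-\beta/2}\chi(t/T)$, with $\chi$ a smooth probability density supported in $(0,1)$. Testing $\xi$ at scale $\lambda$ gives at most a constant times $T^{-\beta/2}(1\wedge T\lambda^{-2})\le\lambda^{-\beta}$, so its canonical model is bounded uniformly in $T$. For constant $u_0=a\ge0$ we have $u(T)\ge e^{-m^2T}(a+T^\kappa)$. If $m=0$, the increment is thus at least $T^\kappa\gg T$. If $m>0$ and $a=T^{-\beta/2}/(2m^2)$, then $u(T)\ge a+T^\kappa/4$ for small $T$. Hence $u(T)^p-a^p\gtrsim T^{1-p\beta/2}$, which is unbounded when $p\beta>2$.
\end{remark}

We take two ideas from \cite{ES}. A constant can be absorbed into a translation of $\sigma$ at no cost (for rough differential equations, see also \cite{CF}), and the comparison principle reduces bounded initial data to constant ones. With a mass, however, the free evolution $e^{-m^2t}a$ of a constant is no longer constant. For this reason \cite{ES} introduces an auxiliary equation with forcing $m^2a$, shows that its flow is differentiable in $a$ with derivative close to $1$, and builds sub- and supersolutions by letting $a$ vary in time.

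We avoid this construction by stopping before the free evolution has moved by more than a bounded amount.

\begin{lemma}\label{lem:constant}
There is $C_0\ge1$ with the following property. Let $s\ge0$, $M\ge M_{[s-1,s+2]}$ and $N=C_0M^{1/\kappa}$. If $a\in\R$ and $h>0$ satisfy
\begin{equation}\label{eq:step}
Nh\le1\qquad\text{and}\qquad m^2|a|h\le1+m^2\,,
\end{equation}
then \eqref{eq:pde} has a solution $v$ on $[s,s+h]\times\T^d$ with $v(s,\cdot)=a$, and on this set
\[
|v(t,x)-e^{-m^2(t-s)}a|\le(Nh)^\kappa\,.
\]
\end{lemma}

The step $h$ now depends on the size $A$ of the solution, but this does no harm. A unit of time takes $k\approx N+m^2A$ steps, and their errors add up to $k(N/k)^\kappa=N^\kappa k^{1-\kappa}$. This is sublinear in $m^2A$, so the damping absorbs it. The outcome is the following pathwise estimate.

\begin{proposition}\label{prop:unit}
For all $m\ge0$, $n\in\N_0$ and $t\in(0,1]$,
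\begin{equation}\label{eq:unit}
\norm{u^\varepsilon(n+t)}_\infty\le e^{-m^2t/2}\norm{u^\varepsilon(n)}_\infty+C\,t^\kappa M_{[n-1,n+t+2]}^{1/\kappa}\,.
\end{equation}
\end{proposition}

Both parts of Theorem~\ref{thm:main} follow by summation.

\begin{remark}
A second simplification is that we do not follow powers of the model norm through the proofs in \cite{Hai}. Dividing the noise by $M$ and multiplying $\sigma$ by $M$ reduces matters to models of bounded norm (Lemma~\ref{lem:scaling}). This dilation is standard for rough paths and was used for the two-dimensional equation in \cite{FK}. Adapting a scale to the size of the solution, and absorbing a sublinear error by damping, are also familiar devices; compare \cite{CFW}.
\end{remark}

\section{Proof of the main theorem}

We fix $\varepsilon$ and omit it from the notation. For $h\in(0,1]$, consider the Banach space $\CD^{\gamma,0}$ of function-like modelled distributions on $(s,s+h]\times\T^d$, with norm
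\[
\tn{f}=\sup_{z,\alpha}\rho_z^\alpha\norm{f(z)}_\alpha+\sup_{z,z',\alpha}(\rho_z\wedge\rho_{z'})^\gamma\,\frac{\norm{f(z)-\Gamma_{zz'}f(z')}_\alpha}{|z-z'|^{\gamma-\alpha}}\,.
\]
Here $\rho_{(t,x)}=\sqrt{t-s}$, distances are parabolic, $0\le\alpha<\gamma$, and $0<|z-z'|\le\rho_z\wedge\rho_{z'}$. The reconstruction $\CR f$ is the $\one$-component of $f$, so $|\CR f|\le\tn f$.

We use three standard facts. The first two are the estimates behind local well-posedness. They hold uniformly in $s$, in $h\le1$, and over admissible models whose norm on $[s-1,s+2]\times\T^d$ is at most a given number $L$.
\begin{enumerate}
\item[(a)] \emph{Integration} \cite[Proposition~6.12, Theorem~7.1, Lemma~7.3]{Hai}. One has $\tn{\CP_s(f\Xi_i)}\lesssim_L h^\kappa\tn f$.

\item[(b)] \emph{Composition} \cite[Theorem~4.16, Proposition~6.13]{Hai}. There is $q=q(\beta,\gamma)$ such that, for $\phi\in C_b^q(\R)$, the map $f\mapsto\phi(f)$ is bounded and Lipschitz on each ball $\{\tn f\le\varrho\}$. The bound and the Lipschitz constant are $\lesssim_{L,\varrho}\norm{\phi}_{C^q_b}$.\footnote{This form of the dependence on $\phi$ is automatic. Since $\phi(f)$ is linear in $\phi$, the best constants are suprema of continuous seminorms on $C_b^q$. They are finite for each $\phi$, so the uniform boundedness principle applies.}

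\item[(c)] \emph{Comparison.} Two bounded solutions of \eqref{eq:pde} on $[s,s+h]\times\T^d$ that are ordered at time $s$ remain ordered. Indeed, their difference solves $(\partial_t-\Delta)w=cw$ for a bounded function $c$, and the maximum principle applies.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:constant}]
By Lemma~\ref{lem:scaling}, we may replace $\sigma_i$ by $M\sigma_i$ and $Z$ by a model of norm at most $L$, where $L$ depends only on $\mathscr T$ and $\gamma$. Note that $h\le 1/N\le1$.

Let $g(t)=(e^{-m^2(t-s)}-1)a$. Since $\gamma<2$, the lift of $G_m(\cdot-s)a$ contains no time derivative and equals $(a+g)\one$. We have $g(s)=0$ and $|g(t)-g(t')|\le m^2|a|\,|t-t'|$. As $|t-t'|\le|z-z'|^2$ and $\rho_z^2\le h$, the definition of the norm and \eqref{eq:step} give
\[
\tn{g\one}\le2m^2|a|h\le2+2m^2\,.
\]
Put $\sigma_{i,a}=\sigma_i(a+\cdot)$. Then $U=(a+g)\one+W$ solves the rescaled equation \eqref{eq:abstract} with $\psi=a$ if and only if $W$ is a fixed point of
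\[
\Psi(W)=M\sum_{i=1}^\ell\CP_s\big(\sigma_{i,a}(g\one+W)\,\Xi_i\big)\,.
\]
Translation preserves the $C^q_b$ norm. Hence (a), and (b) with $\varrho=3+2m^2$, show that on the ball $\{\tn W\le1\}$ both $\tn{\Psi(W)}$ and the Lipschitz constant of $\Psi$ are at most $C_1Mh^\kappa$, with $C_1\ge1$ independent of $a$. Choose $C_0=(2C_1)^{1/\kappa}$, so that
\[
C_1Mh^\kappa=\tfrac12(Nh)^\kappa\le\tfrac12\,.
\]
Then $\Psi$ is a contraction of this ball, and its fixed point satisfies $|\CR W|\le\tn W\le(Nh)^\kappa$. The function $v=\CR U=a+g+\CR W$ is the required solution.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unit}]
Set
\[
A=\norm{u(n)}_\infty\,,\qquad N=C_0M_{[n-1,n+t+2]}^{1/\kappa}\,,\qquad k=\lceil t(N+m^2A)\rceil\,,\qquad h=t/k\,,
\]
so that $Nh\le1$ and $m^2Ah\le1$. We claim that $a_j=\norm{u(n+jh)}_\infty$ satisfies
\begin{equation}\label{eq:induction}
a_j\le e^{-m^2jh}A+j(Nh)^\kappa\,,\qquad0\le j\le k\,.
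\end{equation}
This is clear for $j=0$. If it holds for some $j<k$, then $a_j\le A+j$, and so $m^2a_jh\le1+m^2$. Lemma~\ref{lem:constant} therefore provides solutions started from the constants $\pm a_j$ at time $s=n+jh$. By (c), $u$ lies between them up to time $s+h$. Hence $a_{j+1}\le e^{-m^2h}a_j+(Nh)^\kappa$, which gives \eqref{eq:induction} for $j+1$.

It remains to bound the error at $j=k$. Since $k\le2N+tm^2A$, subadditivity of $x\mapsto x^{1-\kappa}$ and Young's inequality give
\[
k(Nh)^\kappa=(Nt)^\kappa k^{1-\kappa}\le2Nt^\kappa+tN^\kappa(m^2A)^{1-\kappa}\le CNt^\kappa+\tfrac12e^{-m^2}m^2tA\,.
\]
The total coefficient of $A$ in the bound for $a_k$ is thus at most $e^{-m^2t}(1+m^2t/2)\le e^{-m^2t/2}$.
\end{proof}

The argument applies at every time before a possible blow-up of $\norm{u}_\infty$, so it also shows that there is none.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
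Write $T=n+t$ with $n\in\N_0$ and $t\in(0,1]$. Let $\mu=m^2/2$ and $I_j=[j-1,(j+3)\wedge(T+2)]$. Applying \eqref{eq:unit} on $[0,1],\dots,[n-1,n]$ and $[n,T]$, we obtain
\begin{equation}\label{eq:pathwise}
\norm{u(T)}_\infty\le e^{-\mu T}\norm{u_0}_\infty+C(1\wedge T)^\kappa\sum_{j=0}^ne^{-\mu(T-j-1)}M_{I_j}^{1/\kappa}\,.
\end{equation}
For $m=0$ this gives \eqref{eq:massless}, because $I_j\subset[-1,T+2]$ and $(1\wedge T)^\kappa(n+1)\le2(T\vee T^\kappa)$.

For $m>0$ the weights in the sum add up to at most $e^\mu/(1-e^{-\mu})$, and Minkowski's inequality gives \eqref{eq:Lp}. To get \eqref{eq:massive}, raise \eqref{eq:Lp} to the power $p$ and use the convexity inequality
\[
(x+y)^p\le\theta^{1-p}x^p+(1-\theta)^{1-p}y^p\qquad\text{with }\theta=e^{-\mu T/2}\,.
\]
Here $\theta^{1-p}e^{-\mu pT}\le e^{-m^2pT/4}$ and $1-\theta\ge(1-e^{-\mu/2})(1\wedge T)$. The resulting power of $1\wedge T$ is $1-p+p\kappa=1-p\beta/2$.
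\end{proof}

\begin{remark}\label{rem:gradient}
For $\beta\ge3/2$, a renormalization without reflection symmetry may add a term $B(z,u)\cdot\nabla u$ to \eqref{eq:pde}, with $B$ smooth. Higher powers of $\nabla u$ do not occur, since a symbol of non-positive homogeneity has total polynomial degree at most one. Such a term affects only (c), which is applied to $u$ and a solution $v$ from Lemma~\ref{lem:constant}. Their difference now solves $(\partial_t-\Delta)w=B(z,u)\cdot\nabla w+cw$ with $|c|\lesssim1+|\nabla v|$. As the model is smooth and $\gamma>1$, the $\CD^{\gamma,0}$ bound gives $|\nabla v|\lesssim(t-s)^{-1/2}$, with a constant that may depend on $\varepsilon$ and $a$. Thus $\norm{c(t)}_\infty$ is integrable in time, and the maximum principle applies to $w\exp(-\int_s^t\norm{c}_\infty)$. The rest of the proof is unchanged.
\end{remark}

\appendix
\section{A scaling lemma for models}

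\begin{lemma}\label{lem:scaling}
Let $Z=(\Pi,\Gamma)$ be an admissible model, let $O=[s-1,s+2]\times\T^d$, and let $M\ge1\vee\tn Z_{\gamma;O}$. There is an admissible model $\tilde Z$ with the following properties.
\begin{enumerate}
\item $\tn{\tilde Z}_{\gamma;O}\le L$, where $L$ depends only on $\mathscr T$ and $\gamma$.
\item Every solution of \eqref{eq:abstract} for $(\tilde Z,M\sigma)$ yields a solution for $(Z,\sigma)$ on the same interval, with the same initial value and the same reconstruction.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that symbols are built from the $\Xi_i$ and the monomials $X^k$ by products and the integration map $\CI$, which vanishes on polynomials. Let $\#\tau$ be the number of noises in a symbol $\tau$, and define a linear map by $D\tau=M^{\#\tau}\tau$. It preserves homogeneities and products, commutes with $\CI$, and fixes polynomials. Set
\[
\tilde\Pi_z=\Pi_zD^{-1}\,,\qquad\tilde\Gamma_{zz'}=D\Gamma_{zz'}D^{-1}\,.
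\]
The coproduct defining the structure group preserves the total number of noises. Hence $D\Gamma_fD^{-1}=\Gamma_{f\circ D^{-1}}$ for every character $f$, and $\tilde\Gamma_{zz'}$ belongs to that group. The algebraic identities of an admissible model pass from $Z$ to $\tilde Z$ by the listed properties of $D$.

We turn to the first assertion. If $\#\tau\ge1$, then $\tilde\Pi_z\tau$ is $\Pi_z\tau$ divided by at least $M$. If $\#\tau=0$, it is a monomial and does not depend on the model. This bounds $\tilde\Pi$. Next, let $\tau^{z-z'}$ be the result of replacing each $X$ in $\tau$ by $X+(z-z')\one$. Then
\[
\Gamma_{zz'}\tau=\tau^{z-z'}+\text{a linear combination of symbols with fewer noises than }\tau\,.
\]
This holds for $\Xi_i$ and $X^k$ and is preserved by products. It is preserved by $\CI$ because $\Gamma_{zz'}\CI\tau-\CI\Gamma_{zz'}\tau$ is a polynomial, while $\CI\tau\ne0$ forces $\#\tau\ge1$. Conjugation by $D$ leaves the first term unchanged, and the coefficient of a symbol $\tau'$ in it is $O(|z-z'|^{|\tau|-|\tau'|})$ independently of the model. All other coefficients are $O(M|z-z'|^{|\tau|-|\tau'|})$, and conjugation divides them by at least $M$. There are finitely many symbols of homogeneity below $\gamma$, so the first assertion follows.

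Finally, $\tilde\Gamma_{zz'}D=D\Gamma_{zz'}$ and $\tilde\Pi_zD=\Pi_z$. Thus $D$ maps each space $\CD^{\gamma',\eta}$ for $Z$ bijectively onto the corresponding space for $\tilde Z$, and $\tilde\CR D=\CR$. For $f$ supported in $\{t>s\}$, the value $(\CP_sf)(z)$ is $\CI f(z)$ plus a polynomial determined by $\CR f$ and by the images under $\Pi_z$ of the homogeneous components of $f(z)$. Hence $\tilde\CP_sD=D\CP_s$. Moreover,
\[
D\big(\sigma_i(U)\Xi_i\big)=M\sigma_i(DU)\Xi_i\,,
\]
and $D$ fixes the lift of $G_m(\cdot-s)\psi$. So $U$ solves \eqref{eq:abstract} for $(Z,\sigma)$ exactly when $DU$ solves it for $(\tilde Z,M\sigma)$.
\end{proof}

\end{document}
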